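\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{definition}{\begin{defn}\upshape}{\end{defn}}
\newenvironment{remark}{\begin{rem}\upshape}{\end{rem}}
\newcommand{\bp}{\noindent\textbf{Proof. }}
\newcommand{\ep}{\hspace{\stretch{1}}$\square$\medskip}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iN}{\mathcal{N}}
\newcommand{\iS}{\mathcal{S}}
\newcommand{\cofN}{\mathrm{cof}(\mathcal{N})}

\title{Covering locally compact groups by few translates of a compact
nullset: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

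\maketitle

\begin{abstract}
Answering a question of Gruenhage, Elekes and Stepr\=ans covered the real
line by $\cofN$ many translates of a compact nullset. Elekes and T\'oth
proved that such a covering exists in every nondiscrete locally compact
abelian group whose open subgroups have index at most $\cofN$. Their proof
goes through the structure theory of these groups and Pontryagin duality.

We give a short, self-contained proof in which the nullset is built directly
in the given group, using only compactness and the outer regularity of Haar
measure. There are no cases to distinguish, and commutativity plays no role.
Hence we also obtain the nonabelian theorem, previously proved by combining
the work of Elekes and T\'oth with that of Ab\'ert. In a metric group the
nullset can be taken to have Hausdorff dimension zero.
\end{abstract}

\insert\footins{\footnotesize{MSC codes: Primary 22D05, 28C10, 03E17;
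Secondary 22B05, 28A78, 03E35}}
\insert\footins{\footnotesize{Key words: locally compact group, Haar measure,
compact nullset, translate, slalom, cofinality, Hausdorff measure}}

\section{Introduction}

Countably many nullsets never cover the real line, so a covering by fewer
than $2^\omega$ nullsets can exist only if the Continuum Hypothesis fails.
Such coverings are consistent \cite{BJ}. Gruenhage asked whether they remain
possible when all the sets are translates of a single compact set (see
\cite{DK,ES}).

\begin{question}[Gruenhage]
Can fewer than $2^\omega$ translates of a compact Lebesgue nullset cover
$\RR$?
\end{question}

Darji and Keleti \cite{DK} showed that this cannot happen if the set has
packing dimension less than $1$. The general answer involves the following
cardinal.

\begin{definition}
The cardinal $\cofN$ is the least size of a family $\iH$ of Lebesgue nullsets
in $\RR$ such that every Lebesgue nullset is contained in a member of $\iH$.
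\end{definition}

This cardinal is uncountable, and it is consistently smaller than $2^\omega$
\cite{BJ}. Elekes and Stepr\=ans \cite{ES} proved that $\cofN$ many
translates of a compact nullset of Erd\H os and Kakutani cover $\RR$.
M\'ath\'e \cite{Ma} later achieved the same with a compact set of Hausdorff
dimension zero. The main theorem of \cite{ET} carries the result of \cite{ES}
over to abelian groups.

\begin{theorem}[Elekes--T\'oth]\label{t:ET}
Let $G$ be a nondiscrete locally compact abelian group with no open subgroup
of index greater than $\cofN$. Then $G$ is the union of $\cofN$ many
translates of some compact set of Haar measure zero.
\end{theorem}

The proof in \cite{ET} passes to a compact group by the principal structure
theorem. It then uses duality and a result on subgroups of infinite abelian
groups to find a quotient that is the circle, a product of finite groups, or
a group of $p$-adic integers. Each of the three needs its own construction.
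For nonabelian groups, \cite{ET} uses the solution of Hilbert's fifth problem
and the Peter--Weyl theorem to reach Lie groups, which are treated there, and
profinite groups, which Ab\'ert \cite{Ab} settled by a probabilistic
argument.

The purpose of this note is to replace all these reductions and constructions
by one recursion, carried out in $G$ itself (Lemma \ref{l:move}). It gives
Theorem \ref{t:ET} and its nonabelian version at once (Theorem \ref{t:main}).
In Section \ref{s:metric} we observe that it also handles Hausdorff measures.

Throughout, groups are Hausdorff and written multiplicatively, $e$ is the
identity, $\mu$ is a left Haar measure, and $\lambda$ is Lebesgue measure.
Neighbourhoods need not be open, and $\NN=\{0,1,2,\dots\}$.

\begin{remark}
The ideas used below have the following sources.

\noindent
1. The plan of translating slaloms into a fixed compact set is that of
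\cite{ES} and \cite{ET}. Lemma \ref{l:slalom} and its proof are due to
Bartoszy\'nski \cite{Ba}; see also \cite[2.3.9]{BJ}.

\noindent
2. Finding a translation in a nested sequence of compact sets, with one
requirement met at each step, is a classical device. It proves the
Galvin--Mycielski--Solovay theorem on strong measure zero sets and its
extension to locally compact groups by Kysiak and Fremlin (see \cite{HZ}), and
Lemma \ref{l:move} is a variant of that argument. The same device yields small
subsets of $\RR$ that contain a translate of every countable set; see
\cite{DMT} and the appendix of \cite{Ya}.

\noindent
3. Ab\'ert \cite{Ab} translates a $k$-element subset of a finite group into a
union of $k$ small random sets, one point into each. We use unions in the same
way. Our small sets lie at different scales, which makes randomness
unnecessary.

\noindent
4. M\'ath\'e's set \cite{Ma} also contains a translate of every slalom of a
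suitable kind. We know that construction only through the account in
\cite{Ya}, and claim no novelty for the case $G=\RR$.
\end{remark}

\section{The general case}

\begin{remark}
As in \cite{ET}, the argument has an analytic half and a set-theoretic half.
The first produces a single translation that moves a whole sequence of tiny
sets into prescribed sets of small measure. The second says that $\cofN$ many
such translations are enough.
\end{remark}

We prove the following, of which Theorem \ref{t:ET} is the abelian case.

\begin{theorem}\label{t:main}
Let $G$ be a nondiscrete locally compact group with no open subgroup of index
greater than $\cofN$. Then there is a compact set $C\subset G$ with $\mu(C)=0$
such that $\cofN$ many left translates of $C$ cover $G$.
\end{theorem}

\begin{remark}
As noted in \cite{ET}, neither hypothesis can be omitted. A discrete group has
no nonempty nullset, and a compact set meets only finitely many left cosets of
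an open subgroup.
\end{remark}

In a compact or separable group the open subgroups have countable index, so
the consistency of $\cofN<2^\omega$ gives the next statement.

\begin{corollary}
Consistently, every infinite compact group and every uncountable locally
compact Polish group is covered by fewer than $2^\omega$ left translates of a
compact nullset.
\end{corollary}

The proof of the theorem rests on two lemmas.

\begin{lemma}\label{l:move}
Let $K$ be a compact neighbourhood of $e$ in a nondiscrete locally compact
group $G$. There are compact neighbourhoods $V_1\supset V_2\supset\cdots$ of
$e$ and compact sets $A_1,A_2,\dots$ with $\mu(A_n)<2^{-n}$ such that for
every sequence $x_1,x_2,\ldots\in K$ there is $g\in G$ with
\[
g\,x_nV_n\subset A_n\quad\text{for all } n\ge1.
\]
\end{lemma}

\bp
Compact neighbourhoods in $G$ are infinite and have finite measure, so finite
sets are null. Start with $V_0=K$. Given $V_{n-1}$, choose in turn
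\begin{itemize}
\item a symmetric open neighbourhood $U_n$ of $e$ with
$U_nU_n\subset V_{n-1}$;
\item a finite set $F_n$ with $KK\subset U_nF_n$;
\item a compact neighbourhood $V_n\subset U_n$ of $e$ such that
$A_n=V_nF_nV_n$ has measure less than $2^{-n}$.
\end{itemize}
The second choice is possible because $KK$ is compact. For the third, outer
regularity gives an open set of measure less than $2^{-n}$ containing $F_n$,
and this set contains $V_nF_nV_n$ once $V_n$ is small enough.

Now let $x_1,x_2,\ldots\in K$. Starting from $g_0=e$, we find
$g_1,g_2,\ldots\in G$ with
\begin{equation}\label{e:nest}
g_nx_n\in F_n\quad\text{and}\quad V_ng_n\subset V_{n-1}g_{n-1}.
\end{equation}
Suppose that $g_0,\dots,g_{n-1}$ have been found. Then
$g_{n-1}\in V_{n-1}g_{n-1}\subset V_0g_0=K$, so $g_{n-1}x_n\in U_nF_n$. As
$U_n$ is symmetric, there is $g_n\in U_ng_{n-1}$ with $g_nx_n\in F_n$.
Moreover $V_ng_n\subset U_nU_ng_{n-1}\subset V_{n-1}g_{n-1}$, so (\ref{e:nest})
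holds.

The nonempty compact sets $V_ng_n$ decrease, hence they have a common point
$g$. For every $n\ge 1$,
\[
gx_nV_n\subset V_ng_nx_nV_n\subset V_nF_nV_n=A_n,
\]
as required.
\ep

\begin{definition}
Let $X_k$ $(k\in\NN)$ be nonempty finite sets. A \emph{slalom} is a product
$S=\prod_k S_k$ with $S_k\subset X_k$ and $1\le|S_k|\le 2^k$ for every $k$.
\end{definition}

The second lemma is a standard fact about $\cofN$, and some form of it
underlies the earlier proofs as well. We include its proof only to keep the
note self-contained.

\begin{lemma}[Bartoszy\'nski]\label{l:slalom}
For any nonempty finite sets $X_k$ $(k\in\NN)$, the product $\prod_k X_k$ is
the union of at most $\cofN$ slaloms.
\end{lemma}

\bp
Take independent open sets $E_{k,x}\subset[0,1]$ $(k\in\NN,\ x\in X_k)$ with
$\lambda(E_{k,x})=2^{-k}$. For instance, assign to each pair $(k,x)$ its own
block of $k$ binary places, and take the interior of the set of numbers whose
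digits in that block are all $0$.

Let $\iH$ be a family as in the definition of $\cofN$. For each $H\in\iH$ fix
a compact set $P_H\subset[0,1]\setminus H$ of positive measure. By a
\emph{portion} of $P_H$ we mean a nonempty intersection of $P_H$ with an open
interval with rational endpoints. After deleting the null portions, we may
assume that all portions have positive measure. For a portion $Q$ put
\[
T_k(Q)=\{x\in X_k: E_{k,x}\cap Q=\emptyset\}.
\]
By independence,
\[
0<\lambda(Q)\le\prod_k\prod_{x\in T_k(Q)}(1-2^{-k})
\le\exp\Big(-\sum_k2^{-k}|T_k(Q)|\Big).
\]
Thus the series converges, and $|T_k(Q)|\le 2^k$ for all large $k$. Let $\iS$
consist of the slaloms $S$ such that, for some $H\in\iH$ and some portion $Q$
of $P_H$, we have $S_k=T_k(Q)$ for all large $k$. Each $H$ contributes
countably many slaloms, so $|\iS|\le\cofN$.

Let $y\in\prod_kX_k$. The set $\bigcap_m\bigcup_{k\ge m}E_{k,y_k}$ is null, so
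it lies in some $H\in\iH$. Therefore the closed sets
$P_H\setminus\bigcup_{k\ge m}E_{k,y_k}$ $(m\in\NN)$ cover $P_H$, and by the
Baire category theorem one of them contains a portion $Q$. For all large $k$
we now have both $y_k\in T_k(Q)$ and $|T_k(Q)|\le2^k$. Replacing $T_k(Q)$ by
$\{y_k\}$ for the remaining $k$ gives a member of $\iS$ that contains $y$.
\ep

\bp (Theorem \ref{t:main})
Fix a compact neighbourhood $K$ of $e$. The subgroup generated by $K$ is open
and $\sigma$-compact, so countably many left translates of $K$ cover it. Its
index is at most $\cofN$. Hence $\cofN$ many left translates of $K$ cover $G$,
and it is enough to cover $K$.

Take $V_n$ and $A_n$ from Lemma \ref{l:move}. Split the positive integers into
the blocks $I_k=\{n:2^k\le n<2^{k+1}\}$ $(k\in\NN)$, and define
\[
C=\bigcap_{k\in\NN}\ \bigcup_{n\in I_k}A_n .
\]
This set is compact. It is null, since $\mu(C)\le\sum_{n\ge 2^k}2^{-n}$ for
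every $k$.

Put $W_k=\bigcap_{n\in I_k}V_n$, and choose a finite set $X_k\subset K$ with
$K\subset X_kW_k$. By Lemma \ref{l:slalom} there is a family $\iS$ of at most
$\cofN$ slaloms covering $\prod_kX_k$. Let $S\in\iS$. Since $|I_k|=2^k$, we can
list each $S_k$ as $\{x_n:n\in I_k\}$, with repetitions if necessary. Lemma
\ref{l:move}, applied to the resulting sequence $(x_n)_{n\ge1}$, gives
$g_S\in G$ such that
\begin{equation}\label{e:block}
g_SS_kW_k\subset\bigcup_{n\in I_k}A_n\quad\text{for all }k\in\NN.
\end{equation}

Finally, let $z\in K$. For each $k$ choose $y_k\in X_k$ with $z\in y_kW_k$, and
take $S\in\iS$ containing $(y_k)_{k\in\NN}$. Then $z\in S_kW_k$ for all $k$, so
$g_Sz\in C$ by (\ref{e:block}). Thus $K\subset\bigcup_{S\in\iS}g_S^{-1}C$.
\ep

\section{The metric case}\label{s:metric}

In Lemma \ref{l:move} the neighbourhood $V_n$ is chosen after the finite set
$F_n$, and may be as small as we like. So $C$ can be made small in senses
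other than that of Haar measure. By a \emph{gauge} we mean a nondecreasing
continuous function $h:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$.

\begin{theorem}\label{t:gauge}
Let $G$ be as in Theorem \ref{t:main}, and suppose that its topology is induced
by a metric, not necessarily invariant. Then for every gauge $h$ the set $C$
can be chosen to have Hausdorff $h$-measure zero as well.
\end{theorem}

\bp
In the proof of Lemma \ref{l:move}, after choosing $F_n$, pick $0<r_n<1/n$ with
$|F_n|\,h(r_n)<2^{-n}$. Require in addition that $V_nfV_n$ have diameter at
most $r_n$ for each $f\in F_n$. For every $k$, the sets $V_nfV_n$
$(n\in I_k,\ f\in F_n)$ then cover $C$ and have diameter at most $2^{-k}$, and
\[
\sum_{n\in I_k}\sum_{f\in F_n}h\big(\mathrm{diam}(V_nfV_n)\big)
\le\sum_{n\ge2^k}2^{-n}.
\]
The right-hand side tends to $0$ as $k\to\infty$.
\ep

\begin{remark}
If $h(t)=1/\log(1/t)$ for small $t>0$, then $C$ has Hausdorff dimension zero.
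For $G=\RR$ this is the theorem of M\'ath\'e \cite{Ma}.
\end{remark}

Our proof gives the same upper bound for all groups, but it does not compare
their optimal covering numbers. In particular, it does not decide the
following problem from \cite{ES,ET}.

\begin{question}
Is the least number of left translates of a compact nullset that can cover $G$
the same for all uncountable locally compact Polish groups $G$?
\end{question}

\end{document}
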